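\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Short}{\mathrm{Short}}

\title[A short proof of exponential decay in the $2D$ RFIM]
{A short proof of exponential decay\\ in the $2D$ random field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ding--Xia and
Aizenman--Harel--Peled that boundary influence in the planar random field
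Ising model decays exponentially, at every temperature and every strength of
Gaussian disorder. The proof uses one surface tension inequality and one
Peierls estimate, each of them twice. It needs neither second moment bounds
on the disagreement set nor the Aizenman--Burchard theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rounding by disorder and the rate of decay}

In a planar region of side $L$, the total random field and the cost of a
domain wall are both of order $L$. Imry and Ma~\cite{IM} predicted that the
field nevertheless prevails, however weak it is, and Aizenman and
Wehr~\cite{AW} proved that it does: the two-dimensional random field Ising
model (RFIM) has a unique Gibbs state. Our subject is the rate at which this
state forgets its boundary conditions.

Let $A\subset\Z^2$ be finite. For spins $\sigma\in\{-1,1\}^{\Z^2}$ that agree
with a boundary condition $\tau$ on $A^c$, put
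\begin{equation}
 H_A(\sigma):=-J\sum_{\{x,y\}\cap A\neq\emptyset}\sigma_x\sigma_y
 -\sum_{x\in A}g_x\sigma_x ,
\end{equation}
where $J>0$ and the first sum runs over nearest-neighbor edges. Write
$Z_A^\tau$ and $\langle\cdot\rangle_A^\tau$ for the partition function and the
Gibbs state at temperature $T=1/\beta$. In the RFIM the field is
$g_x=h+\eps\eta_x$, with $h\in\R$, $\eps>0$ and $(\eta_x)$ independent
standard Gaussians. The symbols $\P$ and $\E$ refer to this randomness. The
influence of the boundary on a site, and the order parameter, are
\begin{equation}
 d_A(x):=\tfrac12\big(\langle\sigma_x\rangle_A^+-\langle\sigma_x\rangle_A^-\big),
 \qquad m(L):=\E\, d_{\{x\,:\,\|x\|_1<L\}}(0).
\end{equation}

Chatterjee~\cite{Ch} found the first rate for $m(L)\to0$ that is valid at weak
disorder, and Aizenman and Peled~\cite{AP} improved it to a power law.
Exponential decay was proved at $T=0$ by Ding and Xia~\cite{DX0}, and then at
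all temperatures by Ding and Xia~\cite{DX} and by Aizenman, Harel and
Peled~\cite{AHP}. Bar-Nir~\cite{BN} bounded the resulting correlation length
by making the tortuosity theorem of Aizenman and Burchard~\cite{AB}
quantitative.

We give a shorter proof of the main theorem of~\cite{AHP}. Bar-Nir's bound
follows from it by keeping track of the constants.

\begin{thm}\label{thm:main}
There is $\xi<\infty$, depending only on $J/\eps$, such that for all $T\ge0$,
$h\in\R$ and $L\ge0$,
\begin{equation}
 m(L)\le 2e^{-L/\xi}.
\end{equation}
One may take $\xi=\exp\exp\big(C(1+J/\eps)^2\big)$ with an absolute constant
$C$.
\end{thm}

\subsection{Main ingredients}

The broad plan is that of~\cite{DX0,AHP}. Disagreement fails to cross a
rectangle with probability bounded below, so its paths are tortuous, and
tortuosity breaks the tie in the Imry--Ma comparison. The savings come from
asking less of these steps and proving them differently.

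\medskip\noindent\emph{Two replicas.}
We use the bond representation of Chayes, Machta and Redner~\cite{CMR} in
place of the continuous extension of~\cite{AHP}. Its edges carry independent
coins, so the surface tension is at most the cost of closing the coins along a
front of a breadth-first search. This observation replaces the theory of
non-anticipatory sets in~\cite{AHP}. The use of such fronts goes back
to~\cite{DX0,AHP}, and the integral formula for the surface tension
to~\cite{AP}.

\medskip\noindent\emph{A random shift.}
The bound on circuits of disagreement is the lasso lemma of~\cite{AHP}, proved
there by comparing disagreement counts in small boxes through nested
conditional quantiles. We compare the same kind of counts, but first shift the
field by independent random amounts inside and outside a box. All the counts
then have the same law, and the comparison is immediate.

\medskip\noindent\emph{Tortuosity by a constant factor.}
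The earlier proofs import from~\cite{AB} that crossings at scale $\ell$ have
length at least $\ell^{1+\alpha}$, and then renormalize to improve the
probability. We only need length $M\ell$ for a large constant $M$. The idea
that a path with few straight runs is long is due to~\cite{AB}. Here it takes
a short induction, based on a Peierls estimate that the last step requires
anyway.

\medskip\noindent\emph{A first moment recursion.}
The proof in~\cite{AHP} ends by selecting scales on which $m$ decays regularly
and playing an anti-concentration bound against a second moment bound. All of
this can be dropped. Averaging the surface tension inequality gives a linear
recursion for the order parameter, with a coefficient of order $1/M$;
see~\eqref{eq:recursion}.

\medskip
We take for granted only the Markov property of the Ising model and the fact
that $\langle\cdot\rangle_A^\tau$ is stochastically increasing in
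$\tau$~\cite{FKG}. We assume $0<\beta<\infty$ throughout. The case $T=0$
follows by bounded convergence, since finite-volume ground states are almost
surely unique and $\xi$ does not depend on $\beta$. We write
$Q(x,r):=\{y\in\Z^2:\|y-x\|_\infty\le r\}$ and $Q(r):=Q(0,r)$. The Euclidean
norm is $|\cdot|$, and $C$ denotes absolute constants that may change from
line to line.

\section{Disagreement percolation}

Fix a finite set $A$ and a field $g$. Sample independently $\sigma$ from
$\langle\cdot\rangle_A^+$, $\sigma'$ from $\langle\cdot\rangle_A^-$, and, for
each edge $e$ meeting $A$, a coin $\omega_e\in\{0,1\}$ that equals $0$ with
probability $e^{-4\beta J}$. Call $e$ \emph{open} if $\omega_e=1$ and
$(\sigma,\sigma')=(1,-1)$ at both of its endpoints. Let $\cC$ be the graph
formed by the open edges that are joined to $A^c$ by open paths. We also view
$\cC$ as a subset of the plane, and write $\cC\cap B$ for its restriction to a
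set of sites $B$. Let $P_A=P_A^g$ be the law of $(\sigma,\sigma',\omega)$, and
let $\bP_A:=\E P_A^g$ be its average over the field.

\begin{lemma}\label{lem:rep}
For every $x\in A$ and every boundary condition $\tau$,
\begin{align}
 d_A(x)&=P_A(x\in\cC),\label{eq:rep1}\\
 \frac{Z_A^{\tau}Z_A^{-\tau}}{Z_A^+Z_A^-}
 &=P_A\big(\text{no open path joins $\{\tau=1\}$ to $\{\tau=-1\}$}\big).
 \label{eq:rep2}
\end{align}
\end{lemma}

\begin{proof}
Let $\sigma,\sigma'$ have boundary conditions $\tau,-\tau$, and put
$\phi=(\sigma+\sigma')/2$, $\psi=(\sigma-\sigma')/2$. Then
\[
 H_A(\sigma)+H_A(\sigma')
 =-2J\sum(\phi_x\phi_y+\psi_x\psi_y)-2\sum g_x\phi_x .
\]
Given $\phi$, the spins $\psi$ therefore form an Ising model on $\{\phi=0\}$
with coupling $2J$, boundary condition $\tau$ and no field. Following Edwards
and Sokal~\cite{ES}, expand each of its edge weights as
\[
 e^{2\beta J\psi_x\psi_y}=e^{2\beta J}
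 \big(e^{-4\beta J}+(1-e^{-4\beta J})\one_{\psi_x=\psi_y}\big),
\]
and call the edge a bond if the second term is chosen. Given $\phi$ and the
bonds, $\psi$ is constant on each cluster of bonds, and each cluster that
misses $A^c$ has a free sign. For $\tau\equiv1$, the clusters that meet $A^c$
make up $\cC$, which gives~\eqref{eq:rep1}. For general $\tau$, the sum over
$\psi$ vanishes if the bonds join $\{\tau=1\}$ to $\{\tau=-1\}$, and otherwise
it is the same as for $\tau\equiv1$. This gives~\eqref{eq:rep2}.
\end{proof}

\begin{lemma}\label{lem:dom}
Let $A_1,\dots,A_k\subset A$ be disjoint and pairwise non-adjacent, and let
$E_i$ be an increasing property of $\cC\cap A_i$. Then
\[
 P_A\Big(\bigcap_iE_i\Big)\le\prod_iP_{A_i}(E_i),\qquad
 \bP_A\Big(\bigcap_iE_i\Big)\le\prod_i\bP_{A_i}(E_i).
\]
In particular, $d_A(x)\le d_{A'}(x)$ whenever $x\in A'\subset A$.
\end{lemma}

\begin{proof}
Let $\cC_i$ be the open cluster of $A_i^c$ obtained after resetting
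$(\sigma,\sigma')$ to $(1,-1)$ outside $A_i$. It contains $\cC\cap A_i$, and
it is an increasing function of $(\sigma,-\sigma')$ on $A_i$ and of the coins
on the edges meeting $A_i$. Given the spins outside $\bigcup_iA_i$, these
collections of variables are independent, and the $i$-th is stochastically
dominated by its law under $P_{A_i}$. This proves the first bound. The second
follows because $P_{A_i}$ depends only on the field in $A_i$.
\end{proof}

\section{The surface tension}\label{sec:tension}

For an integer $\ell\ge1$, set
\[
 V:=Q(3\ell),\qquad W:=Q(8\ell)\setminus Q(6\ell),\qquad U:=Q(10\ell).
\]
Let $\cZ$ consist of the $56$ points $z\in\ell\Z^2$ with
$\|z\|_\infty=7\ell$. The boxes $Q(z,\ell)$, $z\in\cZ$, cover $W$, and the
boxes $Q(z,3\ell)$ lie in $U\setminus V$. We count disagreements through
\begin{equation}
 D(g):=\sum_{x\in V}d_U(x),\qquad
 X_z(g):=\sum_{x\in Q(z,\ell)}d_{Q(z,3\ell)}(x)\quad(z\in\cZ\cup\{0\}).
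\end{equation}
Let $\Short_n$ be the event that $\cC\cap W$ contains a path with fewer than
$n$ sites from $\{\|x\|_\infty=8\ell\}$ to $\{\|x\|_\infty=6\ell+1\}$. Note
that $\Short_{2\ell}$ is empty.

\begin{prop}\label{prop:tension}
For every field $g$ and every integer $n\ge1$,
\begin{equation}\label{eq:tension}
 \int_\R D(g+t\one_V)\,dt\le
 8J\Big(\frac1n\sum_{z\in\cZ}X_z(g)+|W|\,P^g_{U\setminus V}(\Short_n)\Big).
\end{equation}
\end{prop}

\begin{proof}
In the field $g+t\one_V$, the $t$-derivative of $\log(Z_U^+/Z_U^-)$ is
$2\beta D$. As $t\to\pm\infty$ the spins in $V$ freeze to $\pm1$, and
$Z_U^+/Z_U^-$ tends to $Z^{+,\pm}/Z^{-,\pm}$. These are partition functions in
$U\setminus V$, with the first sign imposed on $U^c$ and the second on $V$.
By~\eqref{eq:rep2},
\begin{equation}\label{eq:integral}
 2\beta\int_\R D(g+t\one_V)\,dt
 =\log\frac{Z^{+,+}Z^{-,-}}{Z^{+,-}Z^{-,+}}
 =-\log P_{U\setminus V}(U^c\nleftrightarrow V).
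\end{equation}
Up to the factor $\beta$, this is the surface tension of the annulus.

To bound it, let $I:=Q(6\ell)$. For $x\notin I$, let $\rho(x)$ be the least
number of sites of $W$ on an open path from $U^c$ to $x$ that avoids $I$. For
$1\le k\le n$ put
\[
 S_k:=\{x:\rho(x)<k\},\qquad \Gamma_k:=\{x\in W:\rho(x)=k\}.
\]
Reveal all the spins and explore from $U^c$ in order of increasing $\rho$. This
determines $S_k$ and $\Gamma_k$ while examining only the coins of edges that
meet $S_k$ and miss $I$. No examined open edge leaves $S_k\cup\Gamma_k$.

Let $F_k$ be the set of unexamined edges that meet $S_k\cup\Gamma_k$. Given the
exploration, all their coins vanish with probability $e^{-4\beta J|F_k|}$, and
in that case $U^c\nleftrightarrow V$. By Jensen's inequality,
\eqref{eq:integral} is at most $4\beta J$ times the mean of $|F_k|$.

An edge of $F_k$ either meets $\Gamma_k$ or joins $S_k$ to $I$, and the latter
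can happen only on $\Short_n$. Hence
$|F_k|\le4|\Gamma_k|+4|W|\one_{\Short_n}$. Now average over $k$. The sets
$\Gamma_k$ are disjoint and consist of sites of $\cC\cap W$. The mean number
of such sites is $\sum_{x\in W}d_{U\setminus V}(x)\le\sum_{z\in\cZ}X_z$, by
Lemmas~\ref{lem:rep} and~\ref{lem:dom}.
\end{proof}

\section{Tortuosity of disagreement percolation}

This section shows that~\eqref{eq:tension} can be used with $n$ equal to any
fixed multiple of $\ell$.

\begin{prop}\label{prop:tortuous}
For every integer $M\ge2$ there is an integer $\ell_0$, depending only on $M$
and $J/\eps$, such that
\[
 \bP_{U\setminus V}(\Short_{M\ell})\le\ell^{-5}\qquad\text{for all }\ell\ge\ell_0.
\]
\end{prop}

\subsection{Lassoes and crossings}\label{sec:lasso}

Let $\cL$ be the event that $\cC\cap V$ contains a circuit with $Q(\ell)$ in
its interior.

\begin{lemma}\label{lem:lasso}
For all $\ell\ge1$ we have $\bP_U(\cL)\le1-b$, where
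$b:=\exp\big(-C(1+J/\eps)^2\big)$.
\end{lemma}

\begin{proof}
Write $\Pi(g):=P_U^g(\cL)$. On $\cL$, the outermost open circuit in $V$ around
$Q(\ell)$ belongs to $\cC$. The event that $\cL$ occurs and this circuit is a
given $\gamma$ depends only on the spins and coins on or outside $\gamma$.
Conditionally on it, the configuration in the set $A\subset V$ of sites
enclosed by $\gamma$ has law $P_A$. So $x\in Q(\ell)$ lies in $\cC$ with
conditional probability $d_A(x)\ge d_V(x)$. Summing over $x$ gives
\begin{equation}\label{eq:shield}
 D\ge\Pi\, X_0 .
\end{equation}

Let $X_*:=\max_{z\in\cZ}X_z$. It is positive by~\eqref{eq:rep1}, and it does
not depend on the field in $V$. Let $G$ be the set of fields for which
$\Pi\ge\frac12$ and $X_0\ge X_*$. On $G$ we have $D\ge X_*/2$,
while~\eqref{eq:tension} with $n=2\ell$ bounds $\int D(g+t\one_V)\,dt$ by
$224JX_*/\ell$. Therefore
\begin{equation}\label{eq:window}
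 \mathrm{Leb}\{t: g+t\one_V\in G\}\le 448J/\ell\qquad\text{for every }g .
\end{equation}

Now let $s,t$ be uniform on $[0,448^2J/\ell]$, independent of each other and
of $g$, and put
\[
 \tilde g:=g+s\one_{U\setminus V}+t\one_V .
\]
By~\eqref{eq:window}, $\P(\tilde g\in G)\le\frac1{448}$. In the field
$\tilde g$, the $57$ variables $X_z$ have the same law, and $X_0$ is
independent of the other $56$. Choose $q$ with
$\P(X_0>q)\le\frac1{112}\le\P(X_0\ge q)$. By a union bound,
\[
 \P(X_0\ge X_*)\ge\P(X_0\ge q)\,\P(X_*\le q)\ge\tfrac1{112}\cdot\tfrac12 .
\]
It follows that
$\P\big(\Pi(\tilde g)<\frac12\big)\ge\frac1{224}-\frac1{448}=\frac1{448}$.

It remains to remove the shift. For a fixed vector $f$, the density of $g+f$
with respect to $g$ has second moment $\exp(\|f\|_2^2/\eps^2)$. Our shift has
$\|f\|_2^2\le|U|(448^2J/\ell)^2\le CJ^2$. By Cauchy--Schwarz,
\[
 1-\bP_U(\cL)\ge\tfrac12\,\P\big(\Pi(g)<\tfrac12\big)
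 \ge\tfrac12\cdot448^{-2}e^{-CJ^2/\eps^2}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:cross}
Let $\ell\ge1$, $o\in\Z^2$, and let $(\mathbf e_1,\mathbf e_2)$ be any
orthonormal basis of $\R^2$. Under $\bP_{Q(o,10\ell)}$, the probability that
$\cC$ contains a curve crossing the rectangle
\begin{equation}\label{eq:rect}
 \{o+u\mathbf e_1+v\mathbf e_2:\ |u|\le2\ell,\ \tfrac32\ell\le v\le2\ell\}
\end{equation}
in the long direction is at most $1-b/4$.
\end{cor}

\begin{proof}
Take $o=0$. The four rotations of the rectangle by right angles about $0$ form
a square frame, and they are equally likely to be crossed. If all four are
crossed, then $\cC$ contains a circuit going around the frame. Since
$\sqrt2<\frac32$ and $2\sqrt2<3$, this implies $\cL$. Apply
Lemma~\ref{lem:lasso} and a union bound.
\end{proof}

\subsection{A Peierls estimate}

Let $R\ge1$ be an integer. An \emph{$R$-chain} is a sequence of sites whose
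mutual Euclidean distances exceed $R$, with consecutive sites at distance at
most $R+1$.

Every path from a site $x_0$ to a site $y$ carries such a chain. As long as
$|y-x_i|>R$, let $x_{i+1}$ be the site that follows the last visit of the path
to the disc $\{w:|w-x_i|\le R\}$. This produces an $R$-chain $x_0,\dots,x_n$,
ordered along the path, with
\begin{equation}\label{eq:chain}
 |y-x_0|\le(n+1)(R+1).
\end{equation}

\begin{lemma}\label{lem:peierls}
There is an absolute constant $p_0>0$ with the following property. Suppose
that sites are marked by a translation-invariant rule, that being marked is
for each $x$ an increasing property of $\cC\cap Q(x,2R)$, and that
\begin{equation}\label{eq:p0}
 \bP_{Q(5R)}\big(\text{some site of $Q(R)$ is marked}\big)\le p_0 .
\end{equation}
Fix a finite set $A$, a site $x_0$ and $n\ge1$. Then the $\bP_A$-probability
that some $R$-chain $x_0,\dots,x_{n-1}$, with all $Q(x_i,6R)\subset A$, has at
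least $n/2$ marked sites is at most $2^{-n}$.
\end{lemma}

\begin{proof}
Round each $x_i$ to a nearest point $z_i\in R\Z^2$. Since
$\|z_{i+1}-z_i\|_\infty\le3R$, there are at most $49^n2^n$ possibilities for
the sequence $(z_i)$ and the set of marked indices. Fix one that can occur.
The $x_i$ are $R$-separated, so for each $i$ at most $C$ indices $j$ have
$\|z_j-z_i\|_\infty<12R$. We can thus select at least $n/(2C)$ marked indices
whose boxes $Q(z_i,5R)\subset A$ are disjoint and non-adjacent. For each of
them $Q(z_i,R)$ contains a marked site. By Lemma~\ref{lem:dom}, the total
probability is at most $98^np_0^{n/(2C)}$, which is at most $2^{-n}$ for small
$p_0$.
\end{proof}

\subsection{Straight runs}

Let $K\ge50$ and $r\ge10$ be integers, and put $R=Kr$. Call a site $x$
\emph{$r$-straight} if $\cC$ contains a path from $x$ to a site $x'$, with
$R<|x'-x|\le R+1$, that stays within distance $r/10$ of the segment $[x,x']$.
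This is an increasing property of $\cC\cap Q(x,2R)$.

\begin{lemma}\label{lem:straight}
With $K:=\lceil Cb^{-2}\rceil$, the rule that marks the $r$-straight sites
satisfies~\eqref{eq:p0} for every $r\ge10$.
\end{lemma}

\begin{proof}
Let $x\in Q(R)$ be $r$-straight. Round $x$ and $x'$ to nearest points $y$ and
$y'$ of $\frac r{20}\Z^2$. There are at most $CK^4$ possible pairs $(y,y')$,
and the path stays within distance $3r/20$ of $[y,y']$.

Fix the pair. Let $\mathbf e_1$ be the direction of $y'-y$, and let
$\mathbf e_2$ be a unit vector normal to it. For $1\le i\le K/50$ choose a site
$o_i$ within distance $1$ of $y+40ir\,\mathbf e_1-\frac74r\,\mathbf e_2$. Since
$1+3r/20\le r/4$, the path crosses each of the rectangles~\eqref{eq:rect} with
$o=o_i$ and $\ell=r$ in the long direction. The boxes $Q(o_i,10r)$ lie in
$Q(5R)$ and are disjoint and non-adjacent. By Lemma~\ref{lem:dom} and
Corollary~\ref{cor:cross}, the left side of~\eqref{eq:p0} is at most
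$CK^4(1-b/4)^{\lfloor K/50\rfloor}$. This is at most $p_0$ for our choice of
$K$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tortuous}}

Take $K$ from Lemma~\ref{lem:straight} and set
\[
 \delta:=(10K)^{-2},\qquad k:=\lceil8\delta^{-1}\log M\rceil,\qquad
 N:=\lfloor\ell^{1/(2k+2)}\rfloor,\qquad r_j:=N^{2j}.
\]
Then $(1+\delta/4)^k\ge M$ and $r_{k+1}\le\ell$. Choose $\ell_0$ so that for
all $\ell\ge\ell_0$,
\begin{equation}\label{eq:large}
 N\ge12/\delta\qquad\text{and}\qquad 2k|W|\,2^{-N}\le\ell^{-5}.
\end{equation}
In particular $Q(x,6Kr_k)\subset U\setminus V$ for every $x\in W$. Apply
Lemmas~\ref{lem:peierls} and~\ref{lem:straight}, and sum over the scale, the
starting site and the length of the chain. With
$\bP_{U\setminus V}$-probability at least $1-\ell^{-5}$ we obtain:
\begin{equation}\label{eq:good}
 \begin{gathered}
 \text{for each $1\le j\le k$, in every $Kr_j$-chain of at least $N$ sites of $W$,}\\
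 \text{fewer than half of the sites are $r_j$-straight.}
 \end{gathered}
\end{equation}

Assume~\eqref{eq:good} and put $\mu_j:=(1+\delta/4)^{j-1}$. We claim that for
$1\le j\le k+1$, \emph{every path in $\cC\cap W$ whose endpoints are at
distance $\Delta\ge r_j/10$ has length at least $\mu_j\Delta$}. A crossing of
$W$ has $\Delta\ge\ell$, so the case $j=k+1$ rules out $\Short_{M\ell}$ and
proves the proposition.

The claim is trivial for $j=1$. Suppose that it holds for some $j\le k$, and
take a path with $\Delta\ge r_{j+1}/10$. Let $R:=Kr_j$ and let $x_0,\dots,x_n$
be the $R$-chain of the path. By~\eqref{eq:chain},
$n+1\ge N^2/(20K)\ge N+1$. For $i<n$, the piece of the path from $x_i$ to
$x_{i+1}$ has length at least $\mu_jR$.

If $x_i$ is not $r_j$-straight, this piece contains a site $w$ at distance more
than $r_j/10$ from $[x_i,x_{i+1}]$. The induction hypothesis then applies on
both sides of $w$, so the piece has length at least
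\[
 \mu_j\big(|w-x_i|+|x_{i+1}-w|\big)\ge\mu_j\sqrt{R^2+4(r_j/10)^2}
 =\mu_jR\sqrt{1+4\delta}\ge\mu_jR(1+\delta).
\]
By~\eqref{eq:good}, at least half of the $n$ pieces are of this kind. Using
\eqref{eq:chain} and $n,R\ge N\ge12/\delta$, the whole path has length at least
\[
 \mu_j\Big(1+\frac\delta2\Big)nR
 \ge\mu_j\Big(1+\frac\delta2\Big)\Big(1-\frac2N\Big)\Delta\ge\mu_{j+1}\Delta .
\]
This completes the induction.\qed

\section{Exponential decay}

Let $\theta(r):=\E\,d_{Q(r)}(0)$, which is non-increasing by
Lemma~\ref{lem:dom}. It is enough to make $\theta$ small at a single scale.

\begin{prop}\label{prop:onescale}
There is an integer $R\ge1$, depending only on $J/\eps$, such that
$(2R+1)^2\theta(R)\le p_0$.
\end{prop}

The passage from here to exponential decay is a standard finite-size criterion
(cf.~\cite{AP,AHP}), and it is contained in Lemma~\ref{lem:peierls}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
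Mark the sites that belong to $\cC$. Then~\eqref{eq:p0} holds by
Proposition~\ref{prop:onescale} and a union bound. Let $A=\{x:\|x\|_1<L\}$ and
$n=\lfloor L/(20R)\rfloor$. If $0\in\cC$, there is a path in $\cC$ from $0$ to
$A^c$. By~\eqref{eq:chain} its $R$-chain has at least $n$ sites. The first $n$
of them are marked and satisfy $Q(x_i,6R)\subset A$. Hence
\[
 m(L)=\bP_A(0\in\cC)\le2^{-n}\le2\cdot2^{-L/(20R)},
\]
the case $n=0$ being trivial. So $\xi=30R$ works. Its size is estimated in
Section~\ref{sec:size}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:onescale}}

We average~\eqref{eq:tension} over the field. With $S:=\sum_{x\in V}\eta_x$,
the formula for a shifted Gaussian density gives
\begin{align*}
 \int_\R\E D(g+t\one_V)\,dt
 &=\E\Big[D(g)\int_\R e^{tS/\eps-t^2|V|/(2\eps^2)}\,dt\Big]\\
 &=\eps\sqrt{2\pi/|V|}\;\E\big[D(g)\,e^{S^2/(2|V|)}\big]
 \ge\eps\sqrt{2\pi/|V|}\;\E D(g).
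\end{align*}
Since $U\subset Q(x,13\ell)$ for $x\in V$, we have
$\E D\ge|V|\,\theta(13\ell)$. The left side of~\eqref{eq:tension} thus has
mean at least $15\eps\ell\,\theta(13\ell)$. On the right side,
$\E X_z\le9\ell^2\theta(\ell)$ and $|W|\le289\ell^2$. Taking $n=M\ell$ and
using Proposition~\ref{prop:tortuous}, we obtain
\begin{equation}\label{eq:recursion}
 \theta(13\ell)\le300\,\frac J\eps\Big(\frac{\theta(\ell)}M+\frac1{\ell^4}\Big)
 \qquad(\ell\ge\ell_0).
\end{equation}

Choose $M:=\lceil300\cdot13^3(1+J/\eps)\rceil$ and let $\ell_j:=13^j\ell_0$.
Then~\eqref{eq:recursion} gives
\[
 \ell_{j+1}^3\,\theta(\ell_{j+1})\le\ell_j^3\,\theta(\ell_j)+M/\ell_j ,
\]
so that $\theta(\ell_j)\le(\ell_0^3+2M)\,\ell_j^{-3}$ for all $j$. Let $R$ be
the first $\ell_j$ that exceeds $9(\ell_0^3+2M)/p_0$.\qed

\subsection{The size of $\xi$}\label{sec:size}

For this choice of $M$, each of $b^{-1}$, $K$, $\delta^{-1}$ and $k$ is at most
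$\exp\big(C(1+J/\eps)^2\big)$. Since $k\ge\delta^{-1}$, $|W|\le289\ell^2$ and
$\ell<(N+1)^{2k+2}$, both conditions in~\eqref{eq:large} hold once
$N\ge Ck^2$. We may therefore take $\ell_0=(Ck^2)^{2k+2}$. Then
\[
 \xi=30R\le C(\ell_0^3+M)\le\exp\exp\big(C(1+J/\eps)^2\big),
\]
which completes the proof of Theorem~\ref{thm:main}.

\section{Open questions}

Planarity is used in Section~\ref{sec:lasso}, where four crossings are joined
into a circuit and the circuit shields its interior. We do not know how to
replace this step for finite-range interactions on $\Z^2$, for which a power
law is proved in~\cite{AP}.

At $T=0$ and $h=0$, Ding and Wirth~\cite{DW} showed that $m(L)$ first drops
below a fixed threshold at a length whose logarithm is of order
$(J/\eps)^{4/3}$ as $\eps\to0$. It is natural to ask whether
Theorem~\ref{thm:main} holds with $\log\xi$ of the same order. The second
exponential in our bound arises because the gain in length per scale is a
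power of the small probability $b$.

\end{document}
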